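\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\nleq=\nleqslant
\let\geq=\geqslant
\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{\bs{A}}
\newcommand{\B}{\bs{B}}
\newcommand{\D}{\bs{D}}
\newcommand{\X}{\bs{X}}
\newcommand{\Y}{\bs{Y}}
\newcommand{\Z}{\bs{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\KG}{\mathsf{KG}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Epimorphisms in the Kuznetsov-Ger\v{c}iu variety]{Epimorphism surjectivity in subvarieties of the Kuznetsov-Ger\v{c}iu variety: a short proof}
\author{Claude}
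\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, Heyting algebra, Esakia space, intermediate logic, Beth definability}
\subjclass[2020]{03B55, 06D20, 18A20, 06D50}

\begin{abstract}
Moraschini and Wannenburg determined which subvarieties of the Kuznetsov-Ger\v{c}iu variety have surjective epimorphisms. We give a short proof of their theorem from the basic facts of Esakia duality and K\"onig's lemma. The proof applies to all varieties of Heyting algebras whose width and incomparability degree are at most two. Non-surjective epimorphisms are obtained from a single counting argument. The converse rests on the fact that, in any variety of Heyting algebras, a non-surjective epimorphism yields an infinite ascending chain, in a rooted dual space, that never passes a node. We also give short proofs of the same authors' theorems on varieties of bounded width and on a continuum of locally finite varieties with non-surjective epimorphisms.
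\end{abstract}

\maketitle

\section{Introduction}

A homomorphism $f\colon \A\to\B$ between members of a variety $\K$ is an \emph{epimorphism} of $\K$ if every homomorphism from $\B$ to a member of $\K$ is determined by its restriction to $f[A]$. If only surjective homomorphisms behave in this way, $\K$ is said to have the \emph{epimorphism surjectivity (ES) property}. By a theorem of Blok and Hoogland \cite{BH06}, a variety of Heyting algebras has this property exactly when the corresponding intermediate logic has the infinite Beth definability property.

Kreisel \cite{Kre60} proved the finite version of the Beth property for every intermediate logic. The infinite version is more delicate. G.~Bezhanishvili, Moraschini and Raftery \cite{BMR17} established the ES property for varieties of finite depth and for varieties of G\"odel algebras, and found the first variety of Heyting algebras that lacks it. Moraschini and Wannenburg \cite{MW20} then showed that it fails for the variety of all Heyting algebras of width at most $n$, for each $n\geq 2$, and for a continuum of locally finite subvarieties of the variety generated by the Rieger-Nishimura lattice. Their paper culminates in a classification \cite[Thm.~9.4]{MW20}: a subvariety of the Kuznetsov-Ger\v{c}iu variety $\KG$ has the ES property if and only if it omits all infinite sums built from two specified finite algebras or, equivalently, all such sums of some fixed finite length with a new bottom element.

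We know of no other proof of this classification. In \cite{MW20}, the failure of the ES property is proved separately for three kinds of infinite sum, and one of these cases requires the point-by-point construction of a second infinite space. The converse combines Kreisel's theorem, Campercholi's reduction to finitely subdirectly irreducible algebras \cite{Cam18}, the structure theorem for finite subdirectly irreducible members of $\KG$ \cite{KG70}, a criterion for local finiteness \cite{BBdJ08}, an analysis of subalgebras of one-generated Heyting algebras, and an ultraproduct argument.

In this note we prove the classification without these ingredients (Theorem~\ref{Thm:main}). There are three steps.
\begin{enumerate}[\normalfont (1)]
\item The dual of each of the infinite sums maps onto the chain $\omega+1$. The lifts along this map of a morphism from a rooted space form a chain of bounded length. A morphism with the largest possible number of lifts then yields a non-surjective epimorphism (Theorem~\ref{Thm:failure}). All sums are handled at once.
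\item In any variety of Heyting algebras, a non-surjective epimorphism gives rise to an infinite ascending chain, in a rooted dual space, that never passes a node (Theorem~\ref{Thm:chain}).
\item When width and incomparability degree are at most two, such a chain produces the required finite sums, one summand at a time (Lemmas~\ref{Lem:layer} and~\ref{Lem:sums}).
\end{enumerate}
The only fact about $\KG$ that is used is that its width and incomparability degree are at most two. Step~(1) works for every finite incomparability degree, and step~(2) also gives the results of \cite{BMR17} on finite depth and G\"odel algebras. We include short proofs of the theorems of \cite{MW20} on bounded width and on the continuum of failures as well (Theorems~\ref{Thm:width} and~\ref{Thm:continuum}). Neither is needed for the classification.

No result of \cite{MW20} is assumed, but several ideas are borrowed. The sums and their quotient maps come from \cite{BMR17,MW20}, and \cite{MW20} already uses maximal points of fibres and cuts algebras at their nodes. Step~(2) adapts the finite depth argument of \cite{BMR17}, in which one examines a highest failure of injectivity. The two configurations found there are those behind the reductions of de Jongh and Troelstra \cite{dJT66}. A related maximality argument appears in the algebraic proof of Kreisel's theorem in \cite{CKM24}.

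\section{Esakia duality}

In a poset, $\up U$ and $\down U$ denote the upset and the downset generated by a set $U$, and $x\parallel y$ means that $x$ and $y$ are incomparable. A poset is \emph{rooted} if it has a least point. A \emph{node} is a point comparable with all points.

An \emph{Esakia space} is a partially ordered Stone space in which $\down U$ is clopen for every clopen $U$, and in which $x\nleq y$ implies that some clopen upset contains $x$ and omits $y$. An \emph{Esakia morphism} is a continuous map $f$ such that
\[
f[\up x]=\up f(x)\quad\text{for all }x.
\]
Esakia \cite{Esa74} proved that the resulting category is dually equivalent to that of Heyting algebras. We write $\A_\ast$ for the space of prime filters of $\A$, and $\X^\ast$ for the algebra of clopen upsets of $\X$, where $U\to V=X\smallsetminus\down(U\smallsetminus V)$. For a variety $\K$ of Heyting algebras, $\K_\ast$ is the category of all Esakia spaces $\X$ with $\X^\ast\in\K$. We use the following standard facts freely; see \cite{Esa19}.

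\begin{Lemma}\label{Lem:duality}
Let $\K$ be a variety of Heyting algebras.
\begin{enumerate}[\normalfont (i)]
\item A homomorphism is injective (resp.\ surjective) if and only if its dual is surjective (resp.\ injective). Bijective Esakia morphisms are isomorphisms.
\item The inclusion of a closed upset into an Esakia space is an Esakia morphism. The class $\K_\ast$ is closed under closed upsets and under images of Esakia morphisms.
\item In an Esakia space the sets $\up x$ and $\down x$ are closed, and every point of a closed set lies below a maximal point of that set.
\end{enumerate}
\end{Lemma}

Thus $\K$ has the ES property if and only if every monomorphism of $\K_\ast$ is injective. Here $f$ is a \emph{monomorphism} if $fg=fh$ implies $g=h$, for all morphisms $g,h$ of $\K_\ast$. Two morphisms that differ at $v$ still differ on $\up v$, so it suffices to test this when the domain of $g$ and $h$ is rooted.

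\section{Width, incomparability degree and sums}

An Esakia space has \emph{width at most $n$} if no set $\up x$ contains an antichain of $n+1$ points. It has \emph{incomparability degree at most $d$} if, for every $x$, each point of $\up x$ is incomparable with at most $d$ points of $\up x$. The corresponding classes of Heyting algebras are denoted by $\W_n$ and $\ID_d$. The first is a familiar variety \cite{CZ97}, and the second was axiomatized in \cite[Thm.~7.3]{MW20}. The usual argument for width covers both.

\begin{Lemma}\label{Lem:varieties}
The classes $\W_n$ and $\ID_d$ are varieties.
\end{Lemma}

\begin{proof}
Given a binary relation $R$ on a finite set $I$, consider the equation
\[
\bigvee_{j\in I}\Big(v_j\to\bigvee_{i\colon iRj}v_i\Big)\approx 1.
\]
It fails in $\X^\ast$ if and only if there are clopen upsets $U_j$ and points $x_j\in U_j$ with a common lower bound, such that $x_j\notin U_i$ whenever $iRj$. By the separation axiom, this happens if and only if there are points $x_j$ with a common lower bound, such that $x_i\nleq x_j$ whenever $iRj$.

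For $\W_n$, let $R$ be the relation $\neq$ on $\{0,\dots,n\}$. For $\ID_d$, let $I=\{0,\dots,d+1\}$, and let $iRj$ mean that $i<j$ or $j=0<i$. This works because any $d+1$ distinct points can be listed as $x_1,\dots,x_{d+1}$ with $x_i\nleq x_j$ for $i<j$.
\end{proof}

The \emph{sum} $\A+\B$ of two Heyting algebras has $\B$ below $\A$, with $1^{\B}$ and $0^{\A}$ identified. The \emph{sum} $\X+\Y$ of two Esakia spaces is their disjoint union, with all of $\Y$ placed above all of $\X$. Inspection of prime filters gives $(\A+\B)_\ast\cong\A_\ast+\B_\ast$.

The infinite sum $\sum\A_k$ is $\A_0+\A_1+\cdots$ with a least element added. For finite non-empty posets $\Z_k$, the space $\sum\Z_k$ is $\Z_0+\Z_1+\cdots$ with a greatest point $\top$ added, topologized as the one-point compactification of the discrete set of the remaining points. Each of its non-empty clopen upsets consists of an upset of some $\Z_k$, all later summands, and $\top$. Hence $(\sum\Z_k)^\ast\cong\sum\Z_k^\ast$. When all the summands are copies of $\Z$, we write $\Z^\infty$.

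Let $\D_n$ be the $n$-point antichain, let $\bs 1\coloneqq\D_1$, and let $\bs 2\coloneqq\bs 1^\ast$. We identify $\bs 1^\infty$ with $\omega+1$. For $n\geq 2$, let $\X_n$ be the poset on $\{a_1,\dots,a_n,b_1,\dots,b_n\}$ whose strict inequalities are
\[
a_1<b_j,\qquad a_j<b_j,\qquad a_j<b_1\qquad(2\leq j\leq n).
\]
In particular, $\X_2$ is the zigzag $a_1<b_2>a_2<b_1$.

The \emph{Kuznetsov-Ger\v{c}iu variety} $\KG$ is generated by the finite sums of one-generated Heyting algebras. The summands are quotients of the free one-generated algebra, the \emph{Rieger-Nishimura lattice} $\bs{RN}$. As is well known (see, e.g., \cite{BBdJ08}), the poset $\bs{RN}_\ast$ consists of a least point together with points $\ell_0,\ell_1,\dots$, where
\begin{equation}\label{Eq:ladder}
\ell_i<\ell_j\iff i\geq j+2.
\end{equation}

\begin{Corollary}\label{Cor:KG}
$\KG\subseteq\W_2\cap\ID_2$.
\end{Corollary}

\begin{proof}
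The only incomparable pairs in $\bs{RN}_\ast$ are the pairs $\{\ell_i,\ell_{i+1}\}$. So there is no three-point antichain, and no point is incomparable with three others. Both properties pass to subposets and to sums. Now apply Lemma~\ref{Lem:varieties}.
\end{proof}

\section{Failures of the ES property in bounded width}

\begin{Theorem}[T.\ Moraschini and J.\ J.\ Wannenburg {\cite[Thm.~6.5]{MW20}}]\label{Thm:width}
Let $n\geq 2$. Every variety $\K\subseteq\W_n$ with $\X_n^\infty\in\K_\ast$ lacks the ES property. In particular, $\W_n$ lacks it.
\end{Theorem}

\begin{proof}
Superscripts will indicate summands. Denote the points of $\bs 1+\D_{n-1}$ by $r<s_2,\dots,s_n$. Define $\pi\colon\X_n^\infty\to(\bs 1+\D_{n-1})^\infty$ by $\pi(\top)=\top$ and
\[
\pi(a_1^k)=r^k,\qquad \pi(a_j^k)=\pi(b_j^k)=s_j^k\quad(j\geq 2),\qquad \pi(b_1^k)=r^{k+1}.
\]
The points above the $k$-th summand are mapped onto $\up r^{k+1}$, and the definition of $\X_n$ then gives $\pi[\up x]=\up\pi(x)$ for all $x$. The fibres are finite, so $\pi$ is continuous. Being surjective, $\pi$ is therefore a morphism of $\K_\ast$. It is not injective, and we show that it is a monomorphism.

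Suppose that $\Y\in\K_\ast$ and that $g,h\colon\Y\to\X_n^\infty$ are distinct Esakia morphisms with $\pi g=\pi h$. After possibly interchanging $g$ and $h$, there is a point $y$ such that $\langle g(y),h(y)\rangle$ is either $\langle b_1^{k-1},a_1^k\rangle$ or $\langle a_j^k,b_j^k\rangle$ with $j\geq 2$. In the first case choose $y'\geq y$ with $g(y')=a_2^k$. Then $h(y')\geq a_1^k$ forces $h(y')=b_2^k$. So we may assume that the second case holds.

Choose $z\geq y$ with $g(z)=b_1^k$. As $h(z)\geq b_j^k$, we have $h(z)=a_1^{k+1}$. Next choose $z_1,\dots,z_n\geq z$ and $w\geq y$ with
\[
g(z_i)=a_i^{k+1}\qquad\text{and}\qquad h(w)=b_1^{k+1}.
\]
The points $z_i$ are pairwise incomparable. We have $z_i\nleq w$ because $h(z)\nleq h(w)$, and $w\nleq z_i$ because $g(w)\in\{b_1^{k+1},a_1^{k+2}\}$. So $\up y$ contains an antichain of $n+1$ points, a contradiction.

Finally, $\X_n$ is covered by the $n$ chains $\{a_1,b_2\}$, $\{a_2,b_1\}$ and $\{a_j,b_j\}$ for $j\geq 3$. Hence $\X_n^\infty$ has width at most $n$.
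\end{proof}

\section{Failures of the ES property in bounded incomparability degree}

Throughout this section we fix $d\in\omega$, a variety $\K\subseteq\W_2\cap\ID_d$, and a space $\Z=\sum\Z_k$ in $\K_\ast$ all of whose summands are copies of $\D_2$ or $\X_2$.

List the points of $\D_2$ in either order, and those of $\X_2$ in the order $a_1,a_2,b_2,b_1$. Concatenating the lists for $\Z_0,\Z_1,\dots$ gives a linear extension of $Z\smallsetminus\{\top\}$, whose terms we call
\[
y_0,\ x_1,\ y_1,\ x_2,\ y_2,\ \dots
\]
Each summand has the form $\{y_i,x_{i+1}\}$ or $\{y_i,x_{i+1},y_{i+1},x_{i+2}\}$. Consequently, whenever the points involved are defined,
\begin{equation}\label{Eq:zigzag}
x_i<y_i,\qquad x_i<x_{i+1},\qquad y_i<y_{i+1},\qquad y_i\parallel x_{i+1}.
\end{equation}
It follows that the map $\pi\colon\Z\to\omega+1$ that sends $x_i$ and $y_i$ to $i$, and $\top$ to $\omega$, is a surjective Esakia morphism. In particular, $\omega+1\in\K_\ast$.

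Call an Esakia morphism $e\colon\Y\to\omega+1$ \emph{admissible} if $\Y$ is a rooted member of $\K_\ast$ and $e$ does not send the root to $\omega$. A \emph{lift} of $e$ is an Esakia morphism $g\colon\Y\to\Z$ with $\pi g=e$. Given $e$, a lift is determined by the sets
\[
S_i(g)\coloneqq g^{-1}(x_i)\qquad(1\leq i<\omega).
\]
We may therefore partially order the lifts of $e$ by letting $g\preceq h$ mean that $S_i(g)\subseteq S_i(h)$ for all $i$.

\begin{Lemma}\label{Lem:lifts}
The lifts of an admissible morphism $e\colon\Y\to\omega+1$ form a chain with at most $d+1$ elements. If $g\prec h$, then $S_i(g)\subsetneq S_i(h)$ for all sufficiently large $i$.
\end{Lemma}

\begin{proof}
Let $F_i\coloneqq e^{-1}(i)$. Since $x_i<x_{i+1}$ and $y_i\nleq x_{i+1}$, every lift $g$ satisfies
\begin{equation}\label{Eq:recursion}
S_i(g)=F_i\cap\down S_{i+1}(g).
\end{equation}
So an inclusion $S_i(g)\subseteq S_i(h)$ that holds for infinitely many $i$ holds for all $i$. This proves the second assertion.

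For all large $i$ the closed set $F_{i-1}$ is non-empty, and so has a maximal point $m$. Every lift sends $m$ to $y_{i-1}$, because $x_{i-1}<y_{i-1}$ and $m$ is maximal. As $y_{i-1}\parallel x_i$, each set $S_i(g)$ is contained in
\[
C_i\coloneqq\{v\in F_i\colon v\parallel m\}.
\]
The bounds on width and incomparability degree make $C_i$ a chain of at most $d$ points. By \eqref{Eq:recursion}, each $S_i(g)$ is an initial segment of this chain.

Thus, for any lifts $g$ and $h$, the sets $S_i(g)$ and $S_i(h)$ are comparable for all large $i$. One of the two inclusions holds infinitely often, whence $g\preceq h$ or $h\preceq g$. Since $C_i$ has at most $d+1$ initial segments, the bound follows from the second assertion.
\end{proof}

\begin{Theorem}\label{Thm:failure}
Let $d\in\omega$ and let $\K\subseteq\W_2\cap\ID_d$ be a variety. If $\K_\ast$ contains a sum $\sum\Z_k$ with $\Z_k\in\{\D_2,\X_2\}$ for all $k$, then $\K$ lacks the ES property.
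\end{Theorem}

\begin{proof}
The restriction of $\pi$ to $\up y_0$ is admissible and has a lift, namely the inclusion. By Lemma~\ref{Lem:lifts}, we can choose an admissible $e\colon\Y\to\omega+1$ whose number $N\geq 1$ of lifts is as large as possible. Let these lifts be $g_1\prec\dots\prec g_N$.

We may assume that the images of the dual homomorphisms $g_1^\ast,\dots,g_N^\ast$ generate $\Y^\ast$. Indeed, the subalgebra that they generate is dual to a rooted quotient of $\Y$. The maps $e,g_1,\dots,g_N$ factor through this quotient, where they induce an admissible morphism and $N$ distinct lifts of it. With this assumption, any Esakia morphisms $p,q\colon\bs V\to\Y$ satisfy
\begin{equation}\label{Eq:jointly}
g_jp=g_jq\text{ for all }j\quad\Longrightarrow\quad p=q.
\end{equation}

The image of $g_1$ is an upset containing a point other than $\top$, so it contains $x_i$ and $y_i$ for large $i$. Hence $e=\pi g_1$ is not injective. To see that $e$ is a monomorphism, let $\bs V\in\K_\ast$ have root $v$, and let $p,q\colon\bs V\to\Y$ satisfy $ep=eq$.

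If $ep(v)=\omega$, then all the maps $g_jp$ and $g_jq$ are constant with value $\top$, and \eqref{Eq:jointly} gives $p=q$. Otherwise $ep$ is admissible. For $i>ep(v)$, no point of $e^{-1}(i)$ lies below $p(v)$. Moreover, at most $d$ points of $\Y$ are incomparable with $p(v)$. Therefore
\[
e^{-1}(i)\subseteq\up p(v)=p[V]\quad\text{for all large }i.
\]
Since $S_i(g_jp)=p^{-1}[S_i(g_j)]$, the strict inclusions of Lemma~\ref{Lem:lifts} now give
\[
g_1p\prec\dots\prec g_Np,\qquad\text{and likewise}\qquad g_1q\prec\dots\prec g_Nq.
\]
These are two increasing lists of $N$ lifts of $ep=eq$. By the choice of $N$, each list contains all the lifts, so the lists coincide. By \eqref{Eq:jointly}, $p=q$.
\end{proof}

The case $d=2$ includes \cite[Lems.~8.2 and~9.3]{MW20}. In particular, every variety between $\VVV((\D_2^\infty)^\ast)$ and $\W_2\cap\ID_2$ lacks the ES property, where $\VVV$ denotes varietal generation.

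\section{Epimorphisms and nodes}

An infinite chain $z_0<z_1<\cdots$ in a poset will be called \emph{node-free} if no interval $[z_0,z_i]$ contains a node of the poset. The next result needs no bound on width or incomparability degree.

\begin{Theorem}\label{Thm:chain}
If a variety $\K$ of Heyting algebras lacks the ES property, then some rooted member of $\K_\ast$ contains a node-free chain $z_0<z_1<\cdots$.
\end{Theorem}

\begin{proof}
Let $f\colon\X\to\Y$ be a non-injective monomorphism of $\K_\ast$. Call $\langle x,y\rangle$ a \emph{collision} if $x\neq y$ and $f(x)=f(y)$.

We first reduce to the case where $\X$ is rooted (cf.\ \cite[Thm.~6.8]{Cam18}). Take a collision $\langle x,y\rangle$. If $f$ were injective on both $\up x$ and $\up y$, the inverses of these two restrictions would be distinct morphisms $\up f(x)\to\X$ having the same composite with $f$. So one of the restrictions is a non-injective monomorphism, and we replace $f$ by it.

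By comparing $\rho$ with the inclusion map, we see that
\begin{equation}\label{Eq:rigid}
\text{an Esakia morphism $\rho\colon\up x\to\X$ with $f\rho=f|_{\up x}$ must fix $x$.}
\end{equation}

\smallskip
\textbf{Claim (a).} The two points of a collision lie strictly below the same nodes.

\emph{Proof of Claim (a).} Otherwise there are a collision $\langle x,y\rangle$ and a node $t$ with $x<t\leq y$. Then $f$ is constant on $[x,t]$. Define $\rho(z)\coloneqq\max\{z,t\}$ for $z\in\up x$. This map satisfies $\rho[\up z]=\up\rho(z)$, and it is continuous on each of the closed sets $[x,t]$ and $\up t$, which cover $\up x$. It contradicts \eqref{Eq:rigid}.

\smallskip
Fix a collision $\langle x_0,y_0\rangle$, and let $T$ be the (possibly empty) set of nodes strictly above $x_0$, or equivalently $y_0$. Order pairs coordinatewise. Let $Q$ be the set of collisions $\langle x,y\rangle\geq\langle x_0,y_0\rangle$ such that $x$, or equivalently $y$, lies strictly below every member of $T$. Note that $\langle x_0,y_0\rangle\in Q$.

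\smallskip
\textbf{Claim (b).} $Q$ has no maximal element.

\emph{Proof of Claim (b).} Suppose that $\langle x,y\rangle$ is maximal in $Q$. We show that $z>x$ implies $z\geq y$. This is clear if $z\in\up T$. Otherwise $z$ lies strictly below every member of $T$. As $f(z)\geq f(y)$, there is $z'\geq y$ with $f(z')=f(z)$. If $z\neq z'$, then $\langle z,z'\rangle$ is a larger element of $Q$. Hence $z=z'\geq y$. Symmetrically, $z>y$ implies $z\geq x$.

By symmetry we may assume that $y\nleq x$. The two implications then give
\[
\up x\smallsetminus\{x\}=\up x\cap\up y\qquad\text{and}\qquad\up y=\{y\}\cup(\up x\cap\up y).
\]
Let $\rho\colon\up x\to\X$ send $x$ to $y$ and fix all other points. By the first equality, $x$ is isolated in $\up x$, so $\rho$ is continuous. By both, $\rho[\up x]=\up y$. Thus $\rho$ is an Esakia morphism, and it contradicts \eqref{Eq:rigid}.

\smallskip
By Claim~(b), $Q$ contains an infinite strictly increasing sequence. One of the two coordinates, say the first, increases infinitely often. This gives a chain $x_0<z_0<z_1<\cdots$ lying strictly below every member of $T$. A node in $[z_0,z_i]$ would belong to $T$, and would thus be strictly above $z_i$. So the chain $z_0<z_1<\cdots$ is node-free.
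\end{proof}

Spaces of finite depth have no infinite chains, and in a rooted space of width one every point is a node. So we recover the following:

\begin{Corollary}[{\cite[Thm.~5.3, Cor.~5.7]{BMR17}}]
The ES property holds in all varieties of Heyting algebras of finite depth, and in all varieties of G\"odel algebras.
\end{Corollary}

\section{The subvarieties of $\KG$ with the ES property}

In the next two lemmas, $\X$ is a rooted Esakia space whose width and incomparability degree are at most $2$. Call a subset of $X$ \emph{forked} if it has the form $\down\{p,q\}$ with $p\parallel q$. The bound on width has two consequences. First, every point outside this forked set lies above $p$ or $q$. Second, by Lemma~\ref{Lem:duality}(iii), every non-empty closed downset is either forked or principal.

\begin{Lemma}\label{Lem:layer}
Let $E=\down\{p,q\}$, where $p\parallel q$. There is a downset $E'\subseteq\down p\cap\down q$ such that
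\begin{enumerate}[\normalfont (i)]
\item $E'$ is forked, or $E'=\down t$ for a node $t$ of $\X$;
\item the poset $E\smallsetminus E'$ has at most four points, and there is an Esakia morphism $f$ from it onto $\D_2$ or $\X_2$;
\item every point of $E'$ lies below some point of each fibre of $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The closed downset $M\coloneqq\down p\cap\down q$ contains the root. Suppose first that $M$ satisfies (i), and put $E'\coloneqq M$. Then $E\smallsetminus E'$ is the union of $\down p\smallsetminus\down q$ and $\down q\smallsetminus\down p$. Every point of either set is incomparable with every point of the other, so each set has at most two points. Collapsing each set to a point gives a morphism onto $\D_2$, and $p,q$ witness (iii).

Otherwise $M=\down c$, and $c\parallel u$ for some $u$. The point $u$ lies above neither $p$ nor $q$, so $u\in E\smallsetminus M$. By symmetry, we may assume that $u<p$ and $u\parallel q$. Then $u<p>c<q$ is a copy of $\X_2$.

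Now $q$ is incomparable with $p$ and $u$, and $u$ is incomparable with $q$ and $c$. Hence any other point $v$ of $E$ is comparable with both $q$ and $u$. We get $v<q$, since $q$ is maximal in $E$, and then $v<u$, since $u\nleq q$. So $v\in M$, and $v<c$. This shows that
\[
E'\coloneqq E\smallsetminus\{u,p,c,q\}=\down c\cap\down u,
\]
and (ii) and (iii) hold with $f$ an isomorphism. The set $E'$ is a non-empty closed downset. If it is not forked, it has a greatest point $t$. This point is below $u,p,c,q$, and hence also below every point outside $E$. So $t$ is a node.
\end{proof}

\begin{Lemma}\label{Lem:sums}
Suppose that $\X$ contains a node-free chain $z_0<z_1<\cdots$. For every $n\geq 1$, there is an Esakia morphism from a closed upset of $\X$ onto a sum $\Z_n+\dots+\Z_1+\bs 1$ with $\Z_1,\dots,\Z_n\in\{\D_2,\X_2\}$.
\end{Lemma}

\begin{proof}
Let $p\coloneqq z_{4n}$. As $p$ is not a node, there is $q\parallel p$. Put $E_0\coloneqq\down\{p,q\}$ and $U\coloneqq X\smallsetminus E_0$. The upset $U$ is closed, because it consists of $\up p\cap\up q$ and finitely many points incomparable with $p$ or $q$. The point $q$ is above none of $z_{4n},z_{4n+1},z_{4n+2}$, and it cannot be incomparable with all three. So $z_{4n+2}$ is a point of $U$ lying above all of $E_0$.

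Apply Lemma~\ref{Lem:layer} repeatedly, to obtain downsets $E_0\supseteq E_1\supseteq\dots\supseteq E_n$ and surjective morphisms $f_i\colon E_{i-1}\smallsetminus E_i\to\Z_i$. We must check that each $E_i$ with $1\leq i\leq n$ is again forked. At most $4n$ points have been removed from $E_0$, so $E_i$ contains one of $z_0,\dots,z_{4n}$. Thus $z_0\in E_i\subseteq\down z_{4n}$. If $E_i=\down t$, then $t\in[z_0,z_{4n}]$, so $t$ is not a node. By Lemma~\ref{Lem:layer}(i), $E_i$ is therefore forked.

The upset $X\smallsetminus E_n$ is the union of $U$ and a finite set, so it is closed. Map it onto $\Z_n+\dots+\Z_1+\bs 1$ by the function $f$ that extends $f_1,\dots,f_n$ and sends $U$ to the top point. The fibres of $f$ are closed and finite in number, so $f$ is continuous.

It remains to check that $f[\up x]=\up f(x)$, which is clear for $x\in U$. Let $x\in E_{i-1}\smallsetminus E_i$. Then $\up x$ misses $E_i$, and $f_i$ maps $\up x\cap E_{i-1}$ onto the upset of $f_i(x)$ in $\Z_i$. Furthermore, $\up x$ meets $U$ and, by Lemma~\ref{Lem:layer}(iii), every fibre of $f_j$ for $j<i$. This gives the required equality.
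\end{proof}

We can now prove the classification. For subvarieties of $\KG$, it is \cite[Thm.~9.4]{MW20}.

\begin{Theorem}\label{Thm:main}
Let $\K$ be a subvariety of $\KG$ or, more generally, of $\W_2\cap\ID_2$. The following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item Epimorphisms are surjective in $\K$.
\item No infinite sum $\sum\A_k$ with all $\A_k\in\{\D_2^\ast,\X_2^\ast\}$ belongs to $\K$.
\item For some $n\geq 1$, no sum $\A_1+\dots+\A_n+\bs 2$ with all $\A_k\in\{\D_2^\ast,\X_2^\ast\}$ belongs to $\K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Corollary~\ref{Cor:KG}, we have $\K\subseteq\W_2\cap\ID_2$ in either case.

(i)$\Rightarrow$(ii): This is Theorem~\ref{Thm:failure} with $d=2$.

(ii)$\Rightarrow$(iii): Consider the finite sequences $\A_0,\dots,\A_k$ from $\{\D_2^\ast,\X_2^\ast\}$ such that $\A_0+\dots+\A_k+\bs 2\in\K$. In any longer sum beginning with $\A_0,\dots,\A_k$, these summands together with the least element form a subalgebra isomorphic to $\A_0+\dots+\A_k+\bs 2$. So our set of sequences is closed under non-empty initial segments. If (iii) fails, the set is infinite, and K\"onig's lemma gives an infinite sequence $\A_0,\A_1,\dots$ all of whose non-empty finite initial segments belong to it. Then $\sum\A_k$ is the union of a chain of subalgebras that lie in $\K$, so it lies in $\K$.

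(iii)$\Rightarrow$(i): If (i) fails, then by Theorem~\ref{Thm:chain} and Lemma~\ref{Lem:sums}, for every $n\geq 1$ the class $\K_\ast$ contains a sum $\Z_n+\dots+\Z_1+\bs 1$ with all $\Z_k\in\{\D_2,\X_2\}$. Its dual is $\Z_n^\ast+\dots+\Z_1^\ast+\bs 2$, so (iii) fails.
\end{proof}

\section{A continuum of varieties without the ES property}

For the last result we use the same finite algebras as \cite{MW20}, which come from \cite{BBdJ08}. We also need \emph{Jankov's lemma} \cite{Jan63} (see also \cite[Sec.~9.4]{CZ97}): if a finite subdirectly irreducible Heyting algebra belongs to $\VVV(\mathsf M)$, then it embeds into a homomorphic image of a member of $\mathsf M$. Recall that the dual algebra of a finite rooted poset is subdirectly irreducible.

\begin{Theorem}[T.\ Moraschini and J.\ J.\ Wannenburg {\cite[Cor.~8.3, Thm.~8.4]{MW20}}]\label{Thm:continuum}
The ES property fails in $\VVV(\bs{RN})$ and in $2^{\aleph_0}$ of its locally finite subvarieties.
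\end{Theorem}

\begin{proof}
Let $\bs L_m$ be the poset $\{\ell_0,\dots,\ell_{m-1}\}$, ordered as in \eqref{Eq:ladder}, and let $k\D_2$ be the sum of $k$ copies of $\D_2$. For $k\in\omega$ and infinite $S\subseteq\omega$, put
\[
\bs P_k\coloneqq\bs 1+\bs L_3+k\D_2\qquad\text{and}\qquad\K_S\coloneqq\VVV(\{\bs P_k^\ast\colon k\in S\}).
\]
Identifying $\ell_2$ with its only strict upper bound $\ell_0$ defines an Esakia morphism from $\bs L_{m+3}$ onto $\bs L_m+\D_2$. By iteration, $\bs P_k$ is an image of $\up\ell_{3k+4}\cong\bs 1+\bs L_{3k+3}$. Hence $\K_S\subseteq\VVV(\bs{RN})$. For $k\geq 2$, the upset $k\D_2$ of $\bs P_k$ maps onto $(k-1)\D_2+\bs 1$, and so onto each shorter sum of this form. By Theorem~\ref{Thm:main}, both $\K_S$ and $\VVV(\bs{RN})$ lack the ES property.

Each summand of $\bs P_k^\ast$ has at most six elements, and any union of summands becomes a subalgebra when $0$ and $1$ are added. So the $m$-generated subalgebras of the algebras $\bs P_k^\ast$ have at most $6m+2$ elements. Up to isomorphism, there are only finitely many of them with a distinguished $m$-tuple of generators. The free $m$-generated algebra of $\K_S$ embeds into their product. Thus $\K_S$ is locally finite.

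It remains to show that $\bs P_k^\ast\in\K_S$ implies $k\in S$, for then the varieties $\K_S$ are pairwise distinct. If $\bs P_k^\ast\in\K_S$, then Jankov's lemma gives $l\in S$ and an Esakia morphism $f$ from an upset $U$ of $\bs P_l$ onto $\bs P_k$. As $\bs P_k$ is rooted, we may take $U$ to be principal. In both posets, $\ell_1$ is the only point incomparable with two others, namely with $\ell_0$ and $\ell_2$. Preimages of incomparable points are incomparable, so $L_3\subseteq U$ and $f[L_3]=L_3$. Therefore $U=P_l$, the root is sent to the root, and $l\D_2$ is mapped onto $k\D_2$. Two distinct points of $l\D_2$ with the same image would both be incomparable with a third point of $l\D_2$, which is impossible. Hence $k=l\in S$.
\end{proof}

\end{document}
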